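\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the concentration of random determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Costello and Vu that the absolute
determinant of a matrix with independent entries of comparable variances is
concentrated around its mean. The proof uses no singular values, no nets and
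no inverse Littlewood--Offord theory.

For centered, uniformly subgaussian entries it also reduces the error factor
from $\exp(O(n^{2/3}\log n))$ to the conjectured $n^{O(1)}$. Thus the
Godsil--Gutman and Barvinok estimators have polynomial approximation ratios
for matrices whose entries lie between two positive constants.
\end{abstract}
\maketitle

\section{Introduction}

For a real $n\times n$ matrix $A=(a_{ij})$ write
\[
 \det A=\sum_{\sigma\in S_n}\sgn(\sigma)\prod_{i=1}^n a_{i\sigma(i)},
 \qquad
 \per A=\sum_{\sigma\in S_n}\prod_{i=1}^n a_{i\sigma(i)} .
\]
We take the entries to be independent random variables, whose laws may differ
from one position to another, and we assume throughout that $n$ is large. The
natural scale for the determinant is set by its second moment.

\begin{question}
How far can $\det A^2$ typically be from $\E(\det A^2)$?
\end{question}

If the entries are standard Gaussian, then $\det A^2$ is a product of
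independent chi-square variables, and with probability tending to one it equals
$n^{-1+o(1)}\E(\det A^2)$ \cite[Corollary 1.3]{CV}. So a polynomial factor is
the best one can hope for. For iid signs, Tao and Vu \cite{TV} obtained the
factor $\exp(O(\sqrt{n\log n}))$. Nguyen and Vu \cite{NV} later proved a central
limit theorem for $\log|\det A|$ when the entries have mean zero, variance one
and subexponential tails.

These arguments depend on the variances being equal. For Gaussian entries with
unequal but comparable variances, Friedland, Rider and Zeitouni \cite{FRZ}
obtained the factor $\exp(o(n))$. Rudelson and Zeitouni \cite{RZ} reduced it to
$\exp(O(\sqrt{n\log n}))$, and also allowed many of the variances to vanish.
Discrete entries were treated by Costello and Vu, whose main result
\cite[Theorem 1.5]{CV} is the following theorem with $\exp(O(n^{2/3}\log n))$ in
place of $n^{O(1)}$. They conjectured that the factor is polynomial
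\cite[Conjecture 1.4]{CV}.

\begin{theorem}\label{thm:main}
Fix $0<c<C$ and $B>0$. Suppose that the entries $a_{ij}$ of $A$ are independent
and uniform on $\{-c_{ij},c_{ij}\}$, where $c\le|c_{ij}|\le C$. Then, with
probability at least $1-n^{-B}$,
\[
 |\det A|=n^{O(1)}\,\E|\det A|
 \qquad\text{and}\qquad
 \det A^2=n^{O(1)}\,\E(\det A^2).
\]
The implied constants depend only on $c$, $C$ and $B$.
\end{theorem}

The notation $O(T)$ stands for a quantity of either sign whose absolute value
is at most a constant times $T$, so these estimates are two-sided.
Theorem~\ref{thm:general} below also covers the extensions given in \cite{CV}:
general bounded entries, Gaussian entries, and nonzero means.

Our main purpose is to simplify the proof. The argument in \cite{CV}, which is
the only one we know of for this model, splits the spectrum of $AA^T$. It needs
the spectral concentration theorem of Guionnet and Zeitouni \cite{GZ}, a bound
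on the number of small singular values, and a bound on the least singular
value. The last of these rests on a net argument and an inverse
Littlewood--Offord theorem. One could now quote the least singular value
estimate of Livshyts, Tikhomirov and Vershynin \cite{LTV} instead, but this
only moves the hardest step into a reference. The proof below needs none of
the three ingredients. All that it quotes are the standard tail bounds for
linear and quadratic forms in independent variables.

\section{Computing permanents}

Given a matrix $P=(p_{ij})$ with nonnegative entries, let
$a_{ij}=\sqrt{p_{ij}}\,u_{ij}$, where the $u_{ij}$ are independent with mean
zero and variance one. Expanding the square gives $\E(\det A^2)=\per P$, so one
determinant computation yields an unbiased estimate of the permanent. Godsil
and Gutman \cite{GG} took the $u_{ij}$ to be random signs, and Barvinok
\cite{Bar} took them to be Gaussian. Theorem~\ref{thm:general}(a) applies to
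both choices and gives the following.

\begin{theorem}
Fix $0<c<C$ and $B>0$. If all entries of $P$ lie in $[c,C]$, then with
probability at least $1-n^{-B}$ the Godsil--Gutman estimator is within a factor
$n^{O(1)}$ of $\per P$. The same is true of the Barvinok estimator.
\end{theorem}

The interest here lies in these particular estimators. For such matrices a
polynomial ratio was already available from matrix scaling (see \cite{FRZ,RZ}),
and the Markov chain algorithm of Jerrum, Sinclair and Vigoda \cite{JSV}
achieves the ratio $1+\varepsilon$ for every nonnegative matrix.

\section{The main ideas}

Markov's inequality bounds $\det A^2$ from above, so only the lower tail needs
work. Expose the rows $x_1,\dots,x_n$ in order and follow the martingale
\[
 Z_i=\E(\det A^2\mid x_1,\dots,x_i).
\]
The ratio $Z_i/Z_{i-1}$ is a quadratic form in $x_i$. Its conditional mean is
exactly one, whatever the variances are. For centered entries, a three-line
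computation shows that the matrix of this form has norm $O(1/(n-i+1))$. The
variance of the ratio is then of the same order, and these variances add up to
$O(\log n)$. This is where the polynomial factor comes from.

The obstacle is the last few rows, for which the ratio might be tiny or zero.
If those rows were Gaussian there would be no difficulty. We show that, at the
cost of a constant factor in scale, any row can be replaced by a vector that is
Gaussian with a small fixed probability and is otherwise a sparse (``lazy'')
version of the original row. This comparison has no additive error. After
$O(\log n)$ replacements, enough rows are Gaussian except with probability
$n^{-B}$, and we expose those rows last.

Several parts of this plan have precedents. The Fourier comparison of a random
sum with a lazy one comes from the method of Hal\'asz \cite{Hal}. Its use for
exchanging rows is due to Kahn, Koml\'os and Szemer\'edi \cite{KKS}, and was
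developed in \cite{TV,BVW}. Our starting point was the argument of Hunter, Kwan
and Sauermann \cite{HKS}, who average such a comparison over the other rows to
get a recursion for point probabilities. What we add is to spend the gain in
the comparison on a Gaussian component, which removes the need for a recursion.
Nguyen and Vu \cite{NV} also make the last rows Gaussian, by a Berry--Esseen
estimate whose additive error is too large for our purpose. Han and Song
\cite{HS} combine row replacement with second moments of determinants to study
limiting spectra. We compare Laplace transforms, as Koehler and Leung \cite{KL}
do for Gaussian permanents. Finally, Chen \cite{Chen} bounds the permanent of
an iid sign matrix by following a similar sequence of quadratic forms.

\section{A more general theorem and the main lemmas}

\begin{definition}
Let $K\ge2$. A real random variable $\xi$ is \textbf{$K$-regular} if
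\[
 \Var\xi\ge K^{-2}
 \qquad\text{and}\qquad
 \E\exp\big((\xi-\E\xi)^2/K^2\big)\le2 .
\]
\end{definition}

The second condition implies $\Var\xi\le K^2$ and $\E(\xi-\E\xi)^4\le2K^4$.

\begin{theorem}\label{thm:general}
Fix $K\ge2$ and $B>0$, and let $A$ be an $n\times n$ matrix with independent
$K$-regular entries. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] All entries have mean zero, and $T=\log n$.
\item[(b)] All entries satisfy $|\E a_{ij}|\le M$, where
$n\le M\le\exp(n^{1/3})$, and $T=\sqrt{n\log M}$.
\end{itemize}
Then, with probability at least $1-n^{-B}$,
\[
 |\det A|=e^{O(T)}\,\E|\det A|
 \qquad\text{and}\qquad
 \det A^2=e^{O(T)}\,\E(\det A^2).
\]
The implied constants depend only on $K$ and $B$.
\end{theorem}

\begin{remark}
Variables with $\Var\xi\ge c$ and $|\xi-\E\xi|\le C$ are $K$-regular for some
$K=K(c,C)$, and so are Gaussian variables with variance in $[c,C]$. Thus (a)
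contains Theorem~\ref{thm:main}. Since $T\le n^{2/3}$ in (b), we also recover
Theorem 4.1 and Section 8 of \cite{CV}. Some bound on the means is needed both
there and here; see Section~\ref{sec:hyp}.
\end{remark}

We regard the rows of a matrix as column vectors in $\R^n$, write $|\cdot|$ for
the Euclidean norm, and write $\preceq$ for the positive semidefinite order.
If the rows $x_i$ of $A$ are independent and $\Sigma_i=\E x_ix_i^T$, then
\begin{equation}\label{eq:D}
 \E(\det A^2)=D(\Sigma_1,\dots,\Sigma_n)
 :=\sum_{\sigma,\pi\in S_n}\sgn(\sigma\pi)\prod_{i=1}^n
 (\Sigma_i)_{\sigma(i)\pi(i)} .
\end{equation}
Up to normalization, $D$ is the classical mixed discriminant (see \cite{Bap}).
It is linear in each argument. Every positive semidefinite matrix has the form
$\E xx^T$, so \eqref{eq:D} shows that on positive semidefinite arguments
\begin{itemize}
\item $D$ is symmetric and nonnegative, and hence nondecreasing in each
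argument;
\item $D$ vanishes if two arguments equal $uu^T$ for the same vector $u$.
\end{itemize}
In particular, $\E(\det A^2)\ge K^{-2n}n!>0$ when the entries are independent
and $K$-regular.

The theorem follows from two lemmas. The first replaces a single row.

\begin{lemma}\label{lem:replace}
There are $\delta,\kappa\in(0,1/2]$, depending only on $K$, with the following
property. Let $x=(\xi_1,\dots,\xi_n)$ have independent $K$-regular coordinates.
Let $y$ have independent coordinates $y_j=\eta_j(\xi_j-\xi_j')$, where $\xi_j'$
is an independent copy of $\xi_j$, and $\eta_j$ is independently $1$ with
probability $\delta$ and $0$ otherwise. By tossing an independent coin, let $z$
be a standard Gaussian vector with probability $\delta$ and $y$ otherwise. Then
\[
 \E e^{-(x\cdot w)^2}\le\E e^{-\kappa(z\cdot w)^2}
 \qquad\text{for every }w\in\R^n .
\]
\end{lemma}

The second handles matrices that already have some Gaussian rows.

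\begin{lemma}\label{lem:gauss}
There are $C,\gamma>0$, depending only on $K$, with the following property. Let
$A$ be an $n\times n$ matrix with independent $K$-regular entries. Suppose that
its last $m\ge1$ rows have mean zero and that its last $d$ rows are standard
Gaussian vectors, where $0\le d\le m$. Then
\[
 \P\Big(\det A^2\le e^{-C(d+n/m+\log n)}\,\E(\det A^2)\Big)\le5ne^{-\gamma d}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $\Delta=\E(\det A^2)$, and let $k\in\{1,\dots,n\}$ be chosen below. In case
(a) set $m=n$ and $M=0$, and in case (b) set $m=k$. Form $\tilde A$ by replacing
each of the last $k$ rows of $A$, independently, by the corresponding vector
$z$ of Lemma~\ref{lem:replace}. When all other rows are fixed, the determinant
is a linear function of the remaining row. So $k$ applications of the lemma
give
\begin{equation}\label{eq:laplace}
 \E\exp(-\lambda\det A^2)\le\E\exp(-\lambda\kappa^k\det\tilde A^2)
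 \qquad\text{for every }\lambda>0 .
\end{equation}

Condition on the $k$ coins, and let $d$ be the number that produced a Gaussian
row. Reordering the new rows does not change $\det\tilde A^2$, so we may put
these $d$ rows last. The entries of $\tilde A$ are now independent, and its last
$m$ rows have mean zero. The entries are $\tilde K$-regular with
$\tilde K=2K/\sqrt\delta$, because $\Var y_j\ge2\delta K^{-2}$ and
$y_j^2\le2(\xi_j-\E\xi_j)^2+2(\xi_j'-\E\xi_j)^2$.

The second moment matrix of an old row is at most $(K^2+nM^2)I$, and that of a
new row is at least $\tilde K^{-2}I$. By the monotonicity of $D$, the
conditional mean of $\det\tilde A^2$ is therefore at least $L^{-k}\Delta$, where
$L=\tilde K^2(K^2+nM^2)$. Take $C,\gamma$ from Lemma~\ref{lem:gauss} for
$\tilde K$, and set
\[
 \tau=e^{-C(k+n/m+\log n)}L^{-k}\Delta .
\]
Applying that lemma and averaging over the coins, we get
\[
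 \P(\det\tilde A^2\le\tau)\le5n\,\E e^{-\gamma d}=5n\rho^k,
 \qquad\text{where }\rho=1-\delta+\delta e^{-\gamma}\in(1/2,1).
\]
Now Markov's inequality and \eqref{eq:laplace}, with
$\lambda=k/(\kappa^k\tau)$, yield
\[
 \P(\det A^2\le1/\lambda)
 \le e\,\E\exp(-k\det\tilde A^2/\tau)
 \le e\,(e^{-k}+5n\rho^k)\le17n\rho^k .
\]
Here $1/\lambda=\exp(O(k\log L+n/m+\log n))\,\Delta$.

In case (a) we have $L=O(1)$, and we take
$k=\lceil(B+2)\log n/\log(1/\rho)\rceil$. In case (b) we have
$\log L=O(\log M)$, and we take $k=\lceil\sqrt{n/\log M}\,\rceil\ge n^{1/3}$.
In both cases there is a constant $C'$ such that
\[
 e^{-C'T}\Delta\le\det A^2\le n^{B+1}\Delta
\]
with probability at least $1-18n^{-B-1}$, the upper bound being Markov's
inequality. This is the assertion about $\det A^2$. Together with the
Cauchy--Schwarz inequality it gives
$\frac12e^{-C'T/2}\sqrt\Delta\le\E|\det A|\le\sqrt\Delta$, so the assertion
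about $|\det A|$ holds on the same event.
\end{proof}

\section{The proof of Lemma~\ref{lem:replace}}

We first choose the constants. Put $a=K^{-4}/2$ and
\[
 F(u)=\tfrac23e^{-u^2}+\tfrac13e^{-(u-a)^2}.
\]
The maximum of $F$ is less than one, and $e^{4\delta u^2}F(u)\to F(u)$ uniformly
on $\R$ as $\delta\to0$. So we can fix $\delta\in(0,1/2]$ such that
\begin{equation}\label{eq:F}
 F(u)\le(1-\delta)e^{-4\delta u^2}\qquad\text{for all }u\in\R .
\end{equation}
Set $\kappa=\delta/K^2$.

Suppose first that $|w|\ge1$. Let $\phi$ and $\psi$ be the characteristic
functions of $S=x\cdot w$ and of $y\cdot w$. Write $\zeta_j=\xi_j-\xi_j'$ and
\[
 q_j(t)=\E\sin^2(tw_j\zeta_j/2),\qquad
 h(t)=\Big(\sum_jq_j(t)\Big)^{1/2}.
\]
Then $|\E e^{\ii tw_j\xi_j}|^2=1-2q_j(t)$, so that $q_j(t)\le1/2$, and
$\E e^{\ii tw_jy_j}=1-2\delta q_j(t)$. Since $1-v\le e^{-v}$ for all $v$, and
$1-v\ge e^{-2v}$ for $0\le v\le1/2$, it follows that
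\begin{equation}\label{eq:char}
 |\phi(t)|\le e^{-h(t)^2},\qquad \psi(t)\ge e^{-4\delta h(t)^2}.
\end{equation}

We have $\E\zeta_j^2\ge2K^{-2}$, $\E\zeta_j^4\le10K^4$ and
$\sin^2v\ge v^2-v^4/3$. At the point $t=K^{-3}/|w|\le1$ these give
\[
 h(t)^2\ge\frac{t^2|w|^2}{2K^2}-\frac{K^4t^4|w|^4}{4}=a^2 .
\]
As $h$ is continuous and $h(0)=0$, there is $s\in[0,1]$ with $h(s)=a$. The
function $h$ is even, and it is subadditive by
$|\sin(u+v)|\le|\sin u|+|\sin v|$ and Minkowski's inequality. Therefore
\begin{equation}\label{eq:shift}
 h(t+s)\ge|h(t)-a|\qquad\text{for all }t\in\R .
\end{equation}

Next, $e^{-v^2/2}\le(2+\cos v)/3$ for all real $v$. Indeed, $1-v^2/6$ lies
between the two sides when $v^2\le3$, and $1/3$ lies between them otherwise.
Apply this with $v=sS$, and write $e^{-S^2/2}=\E_ge^{\ii gS}$ with $g$ an
independent standard Gaussian variable. Using \eqref{eq:char},
\eqref{eq:shift} and \eqref{eq:F}, we obtain
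\begin{equation}\label{eq:gain}
\begin{aligned}
 \E e^{-S^2}
 &\le\E\Big(e^{-S^2/2}\,\frac{2+\cos(sS)}3\Big)
 \le\E\Big(\tfrac23|\phi(g)|+\tfrac13|\phi(g+s)|\Big)\\
 &\le\E F(h(g))
 \le(1-\delta)\,\E\psi(g)
 =(1-\delta)\,\E e^{-(y\cdot w)^2/2}.
\end{aligned}
\end{equation}
The coin selects $y$ with probability $1-\delta$, and $\kappa\le1/2$. So the
last expression is at most $\E e^{-\kappa(z\cdot w)^2}$, as required.

Now suppose that $w=ru$ with $|u|=1$ and $0\le r<1$. By \eqref{eq:gain} we have
$\E e^{-(x\cdot u)^2}\le1-\delta$. Also
$\E(z\cdot w)^2\le\max(1,2\delta K^2)\,r^2\le K^2r^2$. Two applications of
Jensen's inequality give
\[
 \E e^{-(x\cdot w)^2}\le\big(\E e^{-(x\cdot u)^2}\big)^{r^2}
 \le e^{-\delta r^2}\le e^{-\kappa\E(z\cdot w)^2}
 \le\E e^{-\kappa(z\cdot w)^2}.
\]
This completes the proof. \qed

\section{The proof of Lemma~\ref{lem:gauss}}

We begin with the estimate that deals with unequal variances. Related
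statements appear in Barvinok's work on well-conditioned mixed discriminants
\cite{Bar2}, and in \cite[Theorem 4.4]{LP}, which bounds the expected
projection onto a random normal vector.

\begin{lemma}\label{lem:flat}
Let $\Sigma_1,\dots,\Sigma_n\succeq0$. Let $i$ be an index with
$\Sigma_i\succeq K^{-2}I$, and let $J$ be a nonempty set of indices with
$K^{-2}I\preceq\Sigma_j\preceq K^2I$ for all $j\in J$. Fix a unit vector $u$.
Write $D_0=D(\Sigma_1,\dots,\Sigma_n)$, and let $D_j$ be the same expression
with $\Sigma_j$ replaced by $uu^T$. Then $D_i\le K^6D_0/|J|$.
\end{lemma}

\begin{proof}
Replace $\Sigma_j$ by $\Sigma_j-K^{-2}uu^T\succeq0$ for all $j\in J$ at once,
and expand. Terms containing $uu^T$ twice vanish, so
$0\le D_0-K^{-2}\sum_{j\in J}D_j$. For each $j\in J$ we have
$\Sigma_j\preceq K^4\Sigma_i$, so $D_i\le K^4D_j$ by symmetry and monotonicity.
Now sum over $j\in J$.
\end{proof}

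We will use the Hanson--Wright inequality \cite[Theorem 1.1]{RV} and
Hoeffding's inequality \cite[Theorem 2.6.3]{Ver}, in the following form. Here
$\|Q\|$ is the operator norm and $\|Q\|_{HS}$ is the Hilbert--Schmidt norm.

\begin{theorem}\label{thm:HW}
Let $X\in\R^n$ have independent mean zero coordinates with
$\E\exp(X_j^2/K^2)\le2$. There is $c>0$, depending only on $K$, such that for
every $n\times n$ matrix $Q$, every $v\in\R^n$ and every $t>0$,
\begin{align*}
 \P\big(|X^TQX-\E X^TQX|>t\big)
 &\le2\exp\big(-c\min(t^2/\|Q\|_{HS}^2,\ t/\|Q\|)\big),\\
 \P\big(|X\cdot v|>t\big)&\le2\exp(-ct^2/|v|^2).
\end{align*}
\end{theorem}

We turn to Lemma~\ref{lem:gauss}; all constants below depend only on $K$. Let
$x_1,\dots,x_n$ be the rows of $A$, and put
\[
 Z_i=\E(\det A^2\mid x_1,\dots,x_i),\qquad
 R_i=Z_i/Z_{i-1},\qquad m_i=\min(m,\,n-i+1).
\]
If $Z_{i-1}=0$, then $Z_i=0$ almost surely, and we set $R_i=1$. Thus
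$\prod_iR_i=\det A^2/\E(\det A^2)$. Let $Y_i=0$ if $i\le n-d$ and $R_i<1/2$,
and let $Y_i=R_i^{-1/4}$ otherwise. We claim that, conditionally on
$x_1,\dots,x_{i-1}$,
\begin{align}
 &\E Y_i\le1+C_1/m_i\quad\text{and}\quad\P(R_i<1/2)\le4e^{-\gamma d}
 &&\text{if }i\le n-d,\label{eq:early}\\
 &\E Y_i\le e&&\text{if }i>n-d,\label{eq:late}
\end{align}
for some constants $C_1$ and $0<\gamma\le1$.

Fix $x_1,\dots,x_{i-1}$. The claims are trivial if $Z_{i-1}=0$, so assume
$Z_{i-1}>0$. Let $\Sigma_j=x_jx_j^T$ for $j<i$ and $\Sigma_j=\E x_jx_j^T$ for
$j\ge i$. Then $Z_{i-1}=D(\Sigma_1,\dots,\Sigma_n)$, and $Z_i$ is obtained by
putting $x_ix_i^T$ in place of $\Sigma_i$. Hence $R_i=x_i^TQx_i$ for a fixed
matrix $Q\succeq0$, and $\E R_i=1$. Lemma~\ref{lem:flat}, with $J$ the set of
the last $m_i$ indices, says that
\[
 \|Q\|\le K^6/m_i .
\]

To prove \eqref{eq:early}, write $x_i=\mu+X$ with $\mu=\E x_i$. From
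$1=\E R_i\ge K^{-2}\tr Q+\mu^TQ\mu$ we get
\[
 \|Q\|_{HS}^2\le\|Q\|\tr Q\le K^8/m_i,\qquad
 |Q\mu|^2\le\|Q\|\,\mu^TQ\mu\le K^6/m_i .
\]
Since $R_i-1=(X^TQX-\E X^TQX)+2X\cdot Q\mu$, Theorem~\ref{thm:HW} gives
\[
 \P(|R_i-1|>t)\le4\exp\big(-c_1m_i\min(t^2,t)\big)\qquad(t>0).
\]
Taking $t=1/2$ proves the second half of \eqref{eq:early}, because $m_i\ge d$.
Integrating the tail gives $\E(R_i-1)^2\le C_1/m_i$. By Taylor's theorem,
\[
 r^{-1/4}\le1-\tfrac14(r-1)+(r-1)^2\qquad\text{for }r\ge1/2 .
\]
The right side is positive for every $r$, so its value at $R_i$ always bounds
$Y_i$. Taking expectations proves the first half of \eqref{eq:early}.

In \eqref{eq:late} the row $x_i$ is standard Gaussian. Diagonalizing $Q$, we
have $R_i=\sum_j\theta_jg_j^2$, where the $g_j$ are standard Gaussian,
$\theta_j\ge0$ and $\sum_j\theta_j=\E R_i=1$. By convexity,
$\E R_i^{-1/4}\le\E|g_1|^{-1/2}\le1+4/\sqrt{2\pi}<e$.

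We have $\sum_i1/m_i\le n/m+\log n$, so successive conditioning gives
\[
 \E\prod_{i=1}^nY_i\le\exp\big(d+C_1(n/m+\log n)\big).
\]
By Markov's inequality, $\prod_iY_i<\exp(2d+C_1(n/m+\log n))$ except with
probability at most $e^{-d}$. By \eqref{eq:early},
$\prod_iY_i=(\det A^2/\E(\det A^2))^{-1/4}$ except with probability at most
$4ne^{-\gamma d}$. The lemma follows with $C=\max(8,4C_1)$. \qed

\section{The assumptions on means and tails}\label{sec:hyp}

The statement of \cite[Theorem 4.1]{CV} does not display a bound on the means.
However, that paper assumes mean zero in its introduction, and its Lemmas 6.1
and 7.1 allow shifts only up to $n^{1/8}$. This is well inside the range of
Theorem~\ref{thm:general}(b). To see that some bound is necessary, add
$\operatorname{diag}(1,M,\dots,M)$ to a matrix of iid signs, and let
$M\to\infty$ with $n$ fixed. Then $M^{1-n}\det A$ converges uniformly to
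$a_{11}$, which is $0$ or $2$ with equal probability. So
$|\det A|/\E|\det A|$ tends to zero on an event of probability $1/2$.

Similarly, \cite[Conjecture 1.4]{CV} assumes only that the entries are centered
with variances in $[c,C]$. If the laws may depend on $n$, some condition on the
tails has to be added. For example, let each entry be a random sign times $n^2$
with probability $n^{-4}$, and zero otherwise. The variances equal one, but
$A=0$ with probability at least $1-n^{-2}$. Theorem~\ref{thm:general}(a) proves
the conjecture for uniformly subgaussian entries. We make no claim about
heavier tails.

\end{document}
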